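\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4}

\newcommand{\del}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\Cov}{\mathop{\rm Cov}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Graviton propagator asymptotics for the Lorentzian ELPR/FK spin foam
model on an arbitrary triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the large-distance scaling of the graviton propagator in the
Hartle-Hawking state of the Lorentzian ELPR/FK model with Gaussian edge
insertions. Mikovi\'c and Vojinovi\'c argued that the cosine in the vertex
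asymptotics leads to an inverse fourth power law. We prove that the unmodified
model gives the inverse square law, up to logarithms, on every finite
triangulation and for every background at which the norm of the state is
bounded below by a power of the background spin. The interior spins are summed
with a smooth cutoff at an arbitrary power of that spin. Degenerate
configurations are included, and nothing is assumed about critical points or
Hessians. For almost every such background, all eigenvalues of the area-area
propagator have the same exponent. Averaging removes the logarithms and gives
the exact leading coefficient, which is independent of the vertex amplitude.
\end{abstract}

\maketitle

\section{\label{SecI}Introduction}

Spin foam models provide transition amplitudes for loop quantum gravity, and
the ELPR/FK model \cite{elpr,fk} is the most studied Lorentzian one. A basic
test of its classical limit, due to Rovelli \cite{Rovelli}, is the
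large-distance behavior of the graviton propagator. When the boundary spins are
close to a large value $j_0$, distances are of order $\sqrt{j_0}$ in Planck
units. The inverse square law of general relativity then requires a propagator
of order $1/j_0$, that is, spin fluctuations of order $\sqrt{j_0}$.

Rovelli obtained this scaling from a Gaussian ansatz for the boundary state.
Mikovi\'c \cite{Mikovic} proposed to define the propagator as an expectation
value in a state supplied by the dynamics. Mikovi\'c and Vojinovi\'c \cite{MV}
carried this out for the ELPR/FK Hartle-Hawking wavefunction with edge
insertions, on a general 2-complex. They assumed that a single critical point
dominates and that degenerate spin foams are subleading. They found spin
fluctuations of order one, and hence a propagator which falls off as the
inverse fourth power of the distance. They traced this to the presence of both
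exponentials $e^{\pm iS_R}$ of the Regge action in the vertex asymptotics
\cite{Barrett}, and proposed to redefine the vertex, see also
\cite{Vojinovic}.

Other work has gone in two directions. On a single 4-simplex the propagator is
known in detail, analytically \cite{LS,BMP,BD} and numerically \cite{HHLQW}.
Vertices with a single exponential have been constructed \cite{EVZ,BCG}, and
the propagator of the first of them was computed in \cite{SEV}. These
calculations use Rovelli's definition, in which the phase of the boundary state
selects one exponential. That mechanism is absent in \cite{MV}, where the phase
cancels. On general triangulations the critical points have been classified
\cite{HZ}, and the Euclidean models have been studied through wave front sets
\cite{HK}. Recently Han \cite{Han} derived the quadratic Regge action from the
Lorentzian state sum. His expansion is made around one critical point, assumes
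that the Hessian is invertible, and leaves open the contributions from the
boundary and from infinity of the integration domain. We know of no earlier
result which controls the propagator of the full Lorentzian state sum on a
general triangulation.

We give such a result for the state and the propagator of \cite{MV}. Apart from
a cutoff on the interior spins, the only hypothesis is that the norm of the
state is at least some power of $1/j_0$. Theorem 1 shows that the propagator
between the two ends of any boundary link is of order $1/j_0$ up to logarithms.
This holds for every triangulation and every background, and it reverses the
conclusion of \cite{MV}. Theorem 2 extends the exponent to all eigenvalues of
the propagator matrix, for almost every background. Theorem 3 gives the exact
coefficient after averaging.

The method does not locate any critical point. The action is linear in the
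boundary spins, so that its value is conjugate to their overall scale. We show
that only a few narrow intervals of values of the action contribute, and an
uncertainty relation then forces the spins to spread. The tool is the
preparation theorem for subanalytic functions \cite{Parusinski,LR,CM}, which
was applied to oscillatory integrals in \cite{CCMRS}. It allows us to treat
small spins, degenerate critical points and the non-compactness of
$SL(2,\CC)$ together.

Section \ref{SecII} defines the wavefunction and the propagator. In section
\ref{SecIII} the distribution of the boundary spins is written as a sum of
oscillatory integrals, and section \ref{SecIV} identifies the values of the
action which contribute to them. The propagator exponent is found in section
\ref{SecV} and the coefficient in section \ref{SecVI}. Section \ref{SecVII}
explains the disagreement with \cite{MV} and states the limits of the results.
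The longer proofs are in the appendices.

\section{\label{SecII}The boundary wavefunction}

Let $\sigma$ be the 2-complex dual to a four-dimensional triangulation with $V$
simplices, whose boundary graph has $L$ links $l$. Let
$T_j(g)=Y^\dagger\cD^{(\gamma j,j)}(g)Y$, where $\gamma$ is the Immirzi
parameter and $Y$ embeds the spin-$j$ space as the lowest $SU(2)$ type of the
unitary representation $(\gamma j,j)$ of $SL(2,\CC)$. The state sum with
boundary spins $j_l$ and boundary holonomies $h_l$ is
\begin{align}
Z(j;h)={}&\prod_l d(j_l)\sum_{k}\prod_f d(k_f)\,\chi(k_f/\Lambda)
\int\prod_{(ve)}dg_{ve}\nonumber\\
&\times\prod_f\Tr\Big[\prod_{v\in f}T_{k_f}(g_{vf})\Big]
\prod_l\Tr\Big[\cD^{j_l}(h_l)\prod_{v\in l}T_{j_l}(g_{vl})\Big]\,.
\label{Z}
\end{align}
Here $f$ runs over the interior faces and $l$ also denotes the face bounded by
the link $l$. For either kind of face $g_{vf}=g_{ve'}^{-1}g_{ve}$, where $e$
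and $e'$ are its edges at $v$. One $g_{ve}$ at each vertex is set equal to the
identity \cite{EP}. The face amplitude $d$ is any polynomial which is positive
on $[0,\infty)$, for example $2k+1$. The cutoff $\chi$ is any non-negative
Schwartz function with $\chi(0)=1$.

The wavefunction with insertions is
\begin{equation}\label{Psi}
\Psi(h)=\sum_j\mu(j)Z(j;h)\,,\qquad
\mu(j)=\exp\Big[-\frac{1}{2j_0}(j-j_0c)\cdot\alpha\,(j-j_0c)\Big]\,.
\end{equation}
The matrix $\alpha$ is real, symmetric and positive definite, and the
background $c\in(0,\infty)^L$ fixes the ratios of the areas. The choice made in
\cite{MV} is $c=(1,\dots,1)$ and $\alpha_{ll'}=2\delta_{ll'}$.

Terms with different $j$ are orthogonal in $L^2(SU(2)^L)$. Put $n=2j$ and
$\lambda=2j_0$. Then $n\in\NN_0^L$ has the probability distribution
$\Omega(n)w(n)/\cN$, where
\begin{equation}\label{Prob}
\Omega(n)=e^{-(n-\lambda c)\cdot\alpha(n-\lambda c)/2\lambda}\,,\qquad
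w(n)=\int dh\,|Z(n/2;h)|^2\,,\qquad \cN=\|\Psi\|^2\,.
\end{equation}
The sum over the boundary intertwiners is contained in $w$. A phase in $\mu$
would drop out. The connected area-area propagator is
\begin{equation}\label{G}
G_{ll'}=\frac{\av{j_lj_{l'}}-\av{j_l}\av{j_{l'}}}{j_0^2}
=\frac{\Cov(n_l,n_{l'})}{\lambda^2}\,.
\end{equation}
The entry $G_{ll}$ is the correlation between the two ends ${\bf x}$ and
${\bf y}$ of the link $l$, for which $|{\bf x}-{\bf y}|^2$ is proportional to
$j_0$ \cite{Mikovic}. Remark 1 below relates (\ref{G}) to the precise
expression used in \cite{Mikovic,MV}.

Our hypothesis is that, for some fixed $K$, however large,
\begin{equation}\label{Adm}
1\le\Lambda\le j_0^K\,,\qquad \cN\ge j_0^{-K}\,.
\end{equation}
The second inequality excludes backgrounds at which the wavefunction is smaller
than every power of $1/j_0$. These are also discarded in \cite{MV}. In Appendix
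\ref{AppNorm} we verify (\ref{Adm}) at $c=(1,\dots,1)$ for an infinite family
of triangulations, which includes ones with interior triangles, edges and
vertices. Remark 2 deals with the removal of the cutoff.

Throughout, $c$ lies in a compact box $B\subset(0,\infty)^L$ and
$\ell=\log\lambda$. Constants $C$ and $C_k$ may depend on $\sigma$, $\gamma$,
$d$, $\chi$, $\alpha$, $B$ and $K$, but not on $\lambda$ or $\Lambda$. An
exponent $C_0$ depends only on $\sigma$ and $d$. A quantity is
\emph{negligible} if it is $O(\lambda^{-k})$ for every $k$. We also fix a
smooth function $0\le\rho\le1$ which equals one on $[-1,1]$ and vanishes
outside $[-2,2]$.

\section{\label{SecIII}Asymptotic analysis}

We perform the interior spin sums exactly, instead of replacing them by
integrals. Since $w$ is quadratic in $Z$, it involves two copies of $\sigma$,
with $20V$ vertex-face pairs $(vf)$ in total. Each pair carries two unit
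spinors, one of which we call $z_{vf}$. The integration space is thus
$X=SL(2,\CC)^{8V}\times(S^3)^{40V}$.

\medskip

\textbf{Lemma 1.} \textit{There is a polynomial $p$ such that
\begin{equation}\label{Int}
w(n)=p(n)\int_X d\nu\,\prod_fR_f(F_f)\prod_lF_l^{\,n_l}\,,
\end{equation}
where $f$ runs over the interior faces of both copies, only the functions $R_f$
depend on $\Lambda$, and:
\begin{itemize}
\item[(a)] each $F_f$ and $F_l$ is a semialgebraic function on $X$ of modulus
at most one, multiplied by factors $|g_{vf}^\dagger z_{vf}|^{\pm i\gamma}$;
\item[(b)] $\nu$ is a finite positive measure with a semialgebraic density, and
$\int d\nu\,\max\|g_{ve}\|^{1/10}<\infty$;
\item[(c)] $|(1-z)^kR_f^{(k)}(z)|\le C_k\Lambda^{C_0}$ for all $|z|\le1$ and
$k\ge0$.
\end{itemize}}

The proof is in Appendix \ref{AppInt}. A first consequence is the bound
\begin{equation}\label{Poly}
0\le w(n)\le C\Lambda^{C_0}(1+|n|)^{C_0}\,.
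\end{equation}
For $|n-\lambda c|\ge A\sqrt{\lambda\ell}$ we have
$\Omega\le\lambda^{-A^2/C}\,\Omega^{1/2}$. By (\ref{Adm}) and (\ref{Poly}),
these $n$ contribute $O(1)$ to the first four moments if $A$ is large enough.
Hence
\begin{equation}\label{Mom}
\av{|n-\lambda c|^k}\le C(\lambda\ell)^{k/2}\,,\qquad 1\le k\le4\,.
\end{equation}
The state is therefore peaked on the background. The difficult point is to show
that it is not more sharply peaked than the insertion.

We will use globally subanalytic functions, called subanalytic for short, see
Appendix \ref{AppSub}. The factors $|g^\dagger z|^{i\gamma}$ are not of this
kind, because they oscillate infinitely often. We therefore cut $X$ into
pieces. For integers $m=(m_0,m_{vf})$, let $X_m$ be the set where
$$
2^{m_0}\le\max\|g_{ve}\|<2^{m_0+1}\,,\qquad
2^{m_{vf}}\le|g_{vf}^\dagger z_{vf}|<2^{m_{vf}+1}\,,\qquad |F_l|\ge\tfrac12\,,
$$
for all $(vf)$ and $l$. We keep only the nonempty pieces, for which $m_0\ge0$
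and $|m_{vf}|\le2m_0+2$. On $X_m$ write
$$
F_l=e^{-r_l+i\theta_l}\,,\qquad 0\le r_l\le\log2\,,\qquad
-\pi<\theta_l\le\pi\,.
$$
The function $t^{i\gamma}$ is analytic on $[1,2]$. If we regard $2^{m_0}$,
$2^{m_{vf}}$ and $2^{i\gamma m_{vf}}$ as parameters, then all the sets $X_m$,
with the functions $F_f$, $r_l$ and $\theta_l$ on them, belong to a single
subanalytic family. This is why the constants below do not depend on $m$.

Define
\begin{equation}\label{Im}
I_m(n)=\int_{X_m}d\nu\,\cA\,e^{in\cdot\theta}\,,\qquad
\cA=e^{-n\cdot r}\prod_fR_f(F_f)\,.
\end{equation}
We call the set $\max_l|n_l-\lambda c_l|\le\ell\sqrt\lambda$ the
\emph{window}. Outside it, the sum of $\Omega$ times a polynomially bounded
function is negligible. By Lemma 1, the points where some $|F_l|<1/2$, together
with the pieces with $m_0>M\ell$, contribute at most
$C|p(n)|\Lambda^{C_0}(2^{-\min n_l}+2^{-M\ell/10})$ to $w(n)$. We fix $M$ so
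large that, in the window,
\begin{equation}\label{Trunc}
w(n)=p(n)\sum_{m_0\le M\ell}I_m(n)+O(\lambda^{-K-L-2})\,.
\end{equation}
This sum has $O(\ell^q)$ terms, where $q=20V+1$.

\section{\label{SecIV}Critical values}

At $n=\lambda c$ the phase in (\ref{Im}) is $\lambda\,c\cdot\theta$. Its
critical set may be singular, and the factors $R_f(F_f)$ vary on the scale
$1/\Lambda$, which may be much shorter than $1/\lambda$. Nevertheless, only a
bounded number of \emph{values} of $c\cdot\theta$ matter.

\medskip

\textbf{Lemma 2.} \textit{There are $N_*$, $\kappa>0$ and uniformly bounded
sets $E_m(c)\subset\RR$, with at most $N_*$ points each and belonging to one
subanalytic family, such that the following holds. Let $\varepsilon>0$, and let
$\eta$ be a smooth function which vanishes within distance $\varepsilon$ of
$E_m(c)$ and satisfies $|\eta^{(k)}|\le C_k\varepsilon^{-k}$ for all $k\ge0$.
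If $n\in\NN_0^L$ and $\max_l|n_l-\lambda c_l|\le\kappa\lambda\varepsilon$, then
for every $k$
\begin{equation}\label{Nonstat}
\Big|\int_{X_m}d\nu\,\cA\,e^{in\cdot\theta}\,\eta(c\cdot\theta)\Big|
\le C'_k\,\Lambda^{C_0}(\lambda\varepsilon)^{-k}\,.
\end{equation}
The sets $E_m(c)$ do not depend on $\lambda$ or $\Lambda$, and the constants do
not depend on $m$, $c\in B$, $n$ or $\varepsilon$.}

\medskip

The proof is in Appendix \ref{AppLemma}. It takes $t=c\cdot\theta$ as a
coordinate and chooses the other coordinates so that $1-F_f$ has a controlled
logarithmic derivative in $t$. By Lemma 1(c), integration by parts in $t$ then
costs no additional power of $\Lambda$.

We call the points of $E_m(c)$ critical values. Some of them come only from the
way $X$ was cut. This does no harm, since we will need nothing except their
number.

\section{\label{SecV}Calculation of the propagator exponent}

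\textbf{Theorem 1.} \textit{For every $\sigma$, $B$ and $K$ there is a constant
$C$ such that, whenever $c\in B$, $j_0\ge C$ and (\ref{Adm}) holds, every link
$l$ satisfies}
\begin{equation}\label{Main}
\frac{1}{C\,j_0\,(\log j_0)^{40V+4}}\le G_{ll}\le\frac{C\log j_0}{j_0}\,.
\end{equation}

\textit{Proof}. The upper bound is (\ref{Mom}) with $k=2$. For the lower bound
consider
$$
\Phi(\tau)=\sum_n\Omega(n)w(n)e^{i\tau n_l}\,.
$$
Since $\cos x\ge1-x^2/2$, we have
\begin{equation}\label{Char}
\frac{|\Phi(\tau)|}{\cN}\ge\av{\cos\tau(n_l-\av{n_l})}
\ge1-\frac{\tau^2}{2}\Var(n_l)\,.
\end{equation}
Thus $\Var(n_l)\ge\tau^{-2}$ for any $\tau$ with $|\Phi(\tau)|\le\cN/2$. We
will find a small such $\tau$.

Put $\varepsilon=\ell/(\kappa\sqrt\lambda)$, so that Lemma 2 applies to all $n$
in the window. Let $E$ be the union of the sets $E_m(c)$ with $m_0\le M\ell$.
It has $O(\ell^q)$ points, so its $3\varepsilon$-neighborhood has length
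$O(\ell^q\varepsilon)$. Consequently there is a $\tau$ such that
\begin{equation}\label{Tau}
0\le\tau\le C\ell^{q+1}/\sqrt\lambda\,,\qquad
\dist(-\tau c_l,E)\ge3\varepsilon\,.
\end{equation}
The function $\eta(t)=\rho((t+\tau c_l)/\varepsilon)$ vanishes within distance
$\varepsilon$ of $E$.

The window contains fewer than $\lambda^L$ lattice points, so that
(\ref{Trunc}) gives
$$
\Phi(\tau)=\sum_{m_0\le M\ell}\;\sum_{n\in\NN_0^L}
p(n)\Omega(n)e^{i\tau n_l}I_m(n)+O(\lambda^{-K-2})\,.
$$
Split each integral $I_m$ by inserting
$1=\eta(c\cdot\theta)+[1-\eta(c\cdot\theta)]$.

In the part with $\eta$ we integrate first. For $n$ in the window the result is
negligible by Lemma 2, since $\lambda\varepsilon\ge\sqrt\lambda$ for large
$\lambda$ and $\Lambda\le\lambda^K$. The remaining $n$ are negligible because
of $\Omega$.

In the part with $1-\eta$ we sum over $n$ first. Put
$\varphi=\theta+\tau e_l$, where $e_l$ is the $l$-th unit vector. Poisson
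summation gives
\begin{equation}\label{Gauss}
\Big|\sum_{n\in\NN_0^L}p(n)\Omega(n)e^{-n\cdot r+in\cdot\varphi}\Big|
\le C\lambda^C\exp\Big[-\frac{\lambda}{C}\dist(\varphi,2\pi\ZZ^L)^2\Big]\,,
\end{equation}
uniformly in $r\in[0,\log2]^L$, see Appendix \ref{AppGauss}. Where
$1-\eta\ne0$ we have $|c\cdot\varphi|\ge\varepsilon$, and so
$|\varphi|\ge\varepsilon/|c|$. The components of $\varphi$ lie in
$(-\pi,\pi+1]$, so that $\varphi$ is at distance at least $\pi-1$ from the
nonzero points of $2\pi\ZZ^L$. The right-hand side of (\ref{Gauss}) is
therefore at most $C\lambda^Ce^{-\ell^2/C}$, which is negligible. It remains so
after integration against $\prod_f|R_f|\,d\nu$.

Hence $\Phi(\tau)=O(\lambda^{-K-2})$, while $\cN\ge\lambda^{-K}$. From
(\ref{Char}) and (\ref{Tau}) we get $\Var(n_l)\ge\lambda/(C\ell^{2q+2})$, and
$2q+2=40V+4$. \textit{End of proof}.

\medskip

In terms of the distance, (\ref{Main}) gives
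\begin{equation}\label{Law}
G({\bf x},{\bf y})=|{\bf x}-{\bf y}|^{-2+o(1)}\,.
\end{equation}
Theorem 1 still allows some linear combination of the spins to be sharply
peaked. The next theorem shows that this can only happen at exceptional
backgrounds.

\medskip

\textbf{Theorem 2.} \textit{There is a set of backgrounds of Lebesgue measure
zero, depending only on $\sigma$ and $\gamma$, with the following property. Fix
$c$ outside this set, $K$, and $0<\beta<1$. If $j_0$ is large enough and
(\ref{Adm}) holds, then all eigenvalues of the matrix $G$ lie between
$j_0^{-1-\beta}$ and $Cj_0^{-1}\log j_0$.}

\medskip

The proof is in Appendix \ref{AppThm}. It shows that near such a background $w$
is a sum of $O(\ell^q)$ waves with slowly varying amplitudes, see (\ref{WKB}).

\medskip

\textbf{Remark 1.} In \cite{Mikovic,MV} one has $c=(1,\dots,1)$, and the
propagator is $j_0^{-4}\av{H_lH_{l'}}$ with $H_l=j_l(j_l+1)-j_0(j_0+1)$. By
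(\ref{Mom}) this equals
$$
4G_{ll'}+4j_0^{-2}\av{j_l-j_0}\av{j_{l'}-j_0}
+O\big((j_0^{-1}\log j_0)^{3/2}\big)\,.
$$
For $l=l'$ the second term is non-negative and $O(j_0^{-1}\log j_0)$. Hence
(\ref{Main}) also holds for that definition.

\medskip

\textbf{Remark 2.} Suppose that the state sum converges at a power rate, in the
sense that $|w_\Lambda(n)-w_\infty(n)|\le C(1+|n|)^C\Lambda^{-1/C}$. Take
$\Lambda$ to be a high power of $j_0$. Then $\cN$ and the unnormalized first
and second moments differ from their values at $\Lambda=\infty$ by an
arbitrarily high power of $1/j_0$. The theorems therefore hold without a
cutoff, under the condition on $\cN$ alone. This covers every $\sigma$ for
which the triangle inequalities bound the interior spins by a multiple of the
largest boundary spin. In that case there are polynomially many terms, each
polynomially bounded, and $|\chi(k/\Lambda)-1|\le Ck/\Lambda$.

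\section{\label{SecVI}Calculation of the coefficient}

The logarithms disappear if we average over the distance or over the
background. We treat $j_0$ as a continuous parameter and keep $\Lambda$ fixed
within each average.

\medskip

\textbf{Theorem 3.} \textit{(a) If (\ref{Adm}) holds at a fixed $c$ for all
$j_0\in[j_1,2j_1]$, then
\begin{equation}\label{SumA}
\frac1{j_1}\int_{j_1}^{2j_1}dj_0\;j_0\,G\alpha c
=\frac c2+O\big(j_1^{-1/2}\log^{3/2}j_1\big)\,.
\end{equation}
(b) If (\ref{Adm}) holds for all $c$ in a fixed coordinate cube $Q\subset B$,
then
\begin{equation}\label{SumB}
\frac1{|Q|}\int_Qdc\;j_0\,G
=\frac12\,\alpha^{-1}+O\big(j_0^{-1/2}\log^{1/2}j_0\big)\,.
\end{equation}
Both statements hold for any vertex amplitude for which $w$ obeys
(\ref{Poly}).}

\medskip

\textit{Proof}. We use the usual relation between fluctuation and response. Up
to normalization, the distribution of $n$ is
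$w(n)\exp(-n\cdot\alpha n/2\lambda+c\cdot\alpha n)$, and $w$ depends on neither
$\lambda$ nor $c$. Differentiation gives the exact identities
\begin{equation}\label{Resp}
\frac{\del\av{n_l}}{\del\lambda}
=\frac{\Cov(n_l,n\cdot\alpha n)}{2\lambda^2}\,,\qquad
\frac{\del\av{n_l}}{\del c_{l'}}=\lambda^2(G\alpha)_{ll'}\,.
\end{equation}
In the first one put $n=\lambda c+y$, so that $n\cdot\alpha n$ is a constant
plus $2\lambda c\cdot\alpha y+y\cdot\alpha y$. By (\ref{Mom}),
$$
\frac{\del\av{n_l}}{\del\lambda}
=\lambda(G\alpha c)_l+O(\lambda^{-1/2}\ell^{3/2})\,.
$$
Integrate this over $\lambda\in[2j_1,4j_1]$ and use
$\av{n_l}=\lambda c_l+O(\sqrt{\lambda\ell})$ at the endpoints. This gives
(\ref{SumA}). Next integrate the second identity over $Q$ and use the same
estimate on two opposite faces of $Q$. The average of
$\lambda^2(G\alpha)_{ll'}$ is then
$\lambda\delta_{ll'}+O(\sqrt{\lambda\ell})$, which is (\ref{SumB}). The model
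entered only through (\ref{Mom}), which follows from (\ref{Adm}) and
(\ref{Poly}). \textit{End of proof}.

\medskip

For the state of \cite{MV}, (\ref{SumA}) says that $j_0\sum_{l'}G_{ll'}$
averages to $1/4$. With the same $\alpha$, (\ref{SumB}) says that $j_0G_{ll'}$
averages to $\delta_{ll'}/4$.

\section{\label{SecVII}Discussion and conclusions}

The law (\ref{Law}) contradicts the inverse fourth power found in \cite{MV}.
The source of the disagreement is visible in the example
$$
\Psi(j)=e^{-(j-j_0)^2/j_0}\cos\Theta j\,,\qquad j\in\NN_0\,,\quad
0<\Theta<\pi\,.
$$
At each crest of the cosine, $-\del_j^2\log|\Psi|=\Theta^2+2/j_0$. This is the
Hessian of order one which was computed in \cite{MV}. However, the envelope
contains a number of crests of order $\sqrt{j_0}$, all of comparable height, so
that none of them dominates. Poisson summation shows that the variance is
$j_0/4$ to leading order. The Hessian measures the width of one interference
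fringe, while the propagator measures the width of the whole state.

The first identity in (\ref{Resp}) excludes a single narrow peak even without
the condition on the norm. Suppose that $\av{n_l}=\lambda c'_l+O(1)$ for some
$c'_l>0$, with bounded second and third central moments, for
$j_0\in[j_1,2j_1]$. Then the right-hand side is $O(1/\lambda)$, while the
left-hand side averages to $c'_l+o(1)$.

A redefinition of the vertex is therefore not needed to obtain the inverse
square law. By Theorem 3, a redefinition which preserves (\ref{Adm}) and
(\ref{Poly}) cannot change the averaged leading coefficient either. In
particular, with one insertion per link, the correlations between different
links average to zero at order $1/j_0$ for every such vertex. This had been
noticed in \cite{Mikovic} for an exactly Gaussian state with diagonal $\alpha$.
The scaling of this propagator thus cannot decide between vertex amplitudes.
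Other arguments for a single exponential \cite{Vojinovic,EVZ,BCG} are not
affected.

The results have the following limits. They concern the area-area components,
and, as in \cite{MV}, large distance means large $j_0$ on a fixed graph. They
do not determine the tensor structure of the propagator or imply the Einstein
equations. We have verified the condition on the norm only in the cases of
Appendix \ref{AppNorm}. Finally, we do not know whether the logarithms in
(\ref{Main}) can be removed without averaging.

\appendix

\section{\label{AppInt}Proof of Lemma 1}

For unit spinors $\xi$ and $\xi'$, the coherent state matrix elements are
\cite{Barrett}
\begin{equation}\label{Coh}
\langle j,\xi|T_j(g)|j,\xi'\rangle=(2j+1)\int_{S^3}\frac{dz}{|g^\dagger z|^2}
\left[\langle\xi,z\rangle\,
\frac{\langle g^\dagger z,\xi'\rangle}{|g^\dagger z|}\,
|g^\dagger z|^{i\gamma}\right]^{2j}\,,
\end{equation}
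where $dz$ is the normalized invariant measure. The sign of $\gamma$ is a
matter of convention.

In $w$ we first integrate over each $h_l$, using
$$
\int dh\,\Tr[\cD^j(h)O]\,\overline{\Tr[\cD^j(h)O']}
=\frac{\Tr(OO'^\dagger)}{2j+1}\,.
$$
We then insert $1=(2j+1)\int d\xi\,|j,\xi\rangle\langle j,\xi|$ after every
factor in every trace, and apply (\ref{Coh}) or its complex conjugate. Each
face now contributes a polynomial in its spin $k$ times $F^{2k}$, where $F$ is
a product of square brackets from (\ref{Coh}) and their conjugates. This gives
(\ref{Int}) and (a), with
$$
d\nu=\prod dg_{ve}\prod_{(vf)}
\frac{d\xi_{vf}\,dz_{vf}}{|g_{vf}^\dagger z_{vf}|^2}\,,\qquad
R_f(z)=\sum_{s=0}^\infty p_f(s)\,\chi(s/2\Lambda)\,z^s\,,
$$
for some polynomials $p_f$. The exchange of sums and integrals is justified by
(b).

The proof of (b) is a variant of the finiteness proofs in \cite{BB,EP}. If
$\|g\|=e^{\zeta/2}$, then
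$$
\int\frac{dz}{|g^\dagger z|^2}
=\int_0^1\frac{du}{e^\zeta u+e^{-\zeta}(1-u)}
=\frac{\zeta}{\sinh\zeta}\le Ce^{-19\zeta/20}\,.
$$
The measure factorizes over the vertices. At one vertex, the ten numbers
$\zeta_{ab}$ are the distances between five points of hyperbolic 3-space, one
of which is fixed. Let $\Sigma$ be their sum. Since
$\sum_a\sum_{b\ne a}\zeta_{ab}=2\Sigma$, some $a$ satisfies
$\sum_{b\ne a}\zeta_{ab}\le2\Sigma/5$. Therefore
$$
e^{\Sigma/20}\prod_{a<b}\frac{\zeta_{ab}}{\sinh\zeta_{ab}}
\le Ce^{-9\Sigma/10}\le C\sum_a\prod_{b\ne a}e^{-9\zeta_{ab}/4}\,.
$$
The right-hand side is integrable, because the radial measure is
$\sinh^2\zeta\,d\zeta$ and $9/4>2$. One group element at the vertex is the
identity, so that $\|g_{ve}\|^{1/10}\le e^{\Sigma/20}$. This proves (b).

For (c), the $s$-th Taylor coefficient of $R_f^{(k)}$ is
$$
(s+1)\cdots(s+k)\,p_f(s+k)\,\chi\big((s+k)/2\Lambda\big)\,.
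$$
Multiplication by $(1-z)^k$ replaces this sequence by its $k$-th backward
difference. The first $k$ terms of the new sequence are bounded. The others are
bounded by the $k$-th derivative in $s$. Each derivative gains a factor
$(1+s)^{-1}$, also when it acts on $\chi$, because $\chi$ is a Schwartz
function and $\Lambda\ge1$. The coefficients are thus at most
$C_k(1+s)^{D}(1+s/\Lambda)^{-D-2}$, where $D=\deg p_f$. Their sum is at most
$C_k\Lambda^{D+1}$. \textit{End of proof}.

\section{\label{AppSub}Properties of subanalytic families}

A set is (globally) subanalytic if it can be defined by equations and
inequalities in polynomials and in analytic functions restricted to compact
boxes, using Boolean operations and projections. A function is subanalytic if
its graph is. A family is subanalytic if it is so jointly in the variables and
the parameters. This class is closed under composition and differentiation, and
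its sets have finite decompositions into analytic cells \cite{DM}.

We use the preparation theorem \cite{Parusinski,LR} in the form given in
section 2 of \cite{CM}. Consider finitely many real subanalytic functions on a
subanalytic set of points $(x',x_D)$, with $x_D\in\RR$. The set has a finite
partition into subanalytic graphs over $x'$ and subanalytic bands, whose fibers
over $x'$ are open intervals. Each band has a subanalytic center
$\vartheta(x')$, whose graph does not meet the band, such that each of the
functions takes on it the form
\begin{equation}\label{Prep}
a_0(x')\,y^{\kappa_0}\,
U\big(a_1(x')y^{\kappa_1},\dots,a_s(x')y^{\kappa_s}\big)\,,\qquad
y=|x_D-\vartheta(x')|\,.
\end{equation}
The $a_i$ are subanalytic and the $\kappa_i$ are rational. The arguments of $U$
are bounded on the band, and $U$ is analytic and nowhere zero on the closure of
their range. We always include the parameters of a family among the $x'$.

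\medskip

\textbf{Lemma 3.} \textit{Let $Y_\omega\subset\RR\times\RR^D$ be a subanalytic
family of bounded sets with coordinates $(t,x)$, and let finitely many real
subanalytic functions of $(\omega,t,x)$ be given. There is a subanalytic family
of finite sets $E_\omega$, contained in the closure of the $t$-projection of
$Y_\omega$, with the following property. Over each component $I$ of
$\RR\setminus E_\omega$ there are finitely many charts
$(t,u)\mapsto(t,x(t,u))\in Y_\omega$, defined on $I\times(0,1)^D$, with weights
$J(t,u)>0$, such that:
\begin{itemize}
\item[(a)] for each $t\in I$, the images of the measures $J\,du$ add up to
Lebesgue measure on the fiber of $Y_\omega$ over $t$;
\item[(b)] if $\phi$ is $J$ or one of the given functions, then at fixed $u$ it
is smooth in $t$ and
\begin{equation}\label{Reg}
|\del_t^k\phi|\le C_k\,|\phi|\,\delta^{-k}\,,\qquad
\delta=\dist(t,E_\omega)\,,\qquad k\ge0\,.
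\end{equation}
\end{itemize}
The $C_k$, the size of $E_\omega$ and the number of charts are bounded
independently of $\omega$, $t$ and $u$.}

\medskip

\textit{Proof}. Call a function \emph{regular} if it satisfies (\ref{Reg}). By
the product and chain rules, the following are regular: products of regular
functions, fixed real powers of positive ones, and linear combinations of
non-negative ones with non-negative coefficients independent of $t$. In the
last case the constants do not depend on the coefficients. If the arguments of
$U$ in (\ref{Prep}) are regular, then their $k$-th derivatives are
$O(\delta^{-k})$, because the arguments are bounded. Since $|U|$ is bounded
below, the factor $U$ is then regular. So (\ref{Prep}) is regular whenever $y$
and all the $a_i$ are.

We use induction on $D$. For $D=0$ prepare the functions in $t$, with
$x'=\omega$. Then $Y_\omega$ is a union of boundedly many points and bounded
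intervals. Let $E_\omega$ consist of these points and the endpoints of the
intervals, and take $J=1$. On each interval the $a_i$ are constant, and
$y=|t-\vartheta|\ge\delta$ is regular.

For $D\ge1$ prepare the functions in $x_D$, with
$x'=(\omega,t,x_1,\dots,x_{D-1})$. The graphs have measure zero in every fiber
over $t$, and we drop them. After splitting the base of a band, we may assume
that $x_D-\vartheta$ has a fixed sign on it. The band is then given by
$y_-(x')<y<y_+(x')$, with $0\le y_-<y_+<\infty$. Apply the induction hypothesis
to its base, with the functions $y_-$, $y_+$, $y_+-y_-$ and all the $a_i$.
Extend each resulting chart by
$$
y=(1-u_D)\,y_-+u_D\,y_+\,,\qquad J=(y_+-y_-)\,J_{\rm base}\,.
$$
Then $y$ and $J$ are regular, and hence so are the given functions. Statement
(a) follows from Fubini's theorem. Finally, let $E_\omega$ be the union of the
finite sets obtained from the different bands. This only decreases $\delta$,
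and so it preserves (\ref{Reg}). \textit{End of proof}.

\section{\label{AppLemma}Proof of Lemma 2}

Let $\omega$ consist of $c$ and the parameters of $X_m$. Decompose the graph
$\{(\omega,t,x):x\in X_m,\ t=c\cdot\theta(x)\}$ into analytic cells, with the
coordinates in this order, and fix $\omega$. Cells of dimension less than
$\dim X$ have $\nu$-measure zero. On each of the others, some $\dim X$ of the
ambient coordinates form a chart with bounded image, in which $\nu$ has a
subanalytic density. Either $t$ is one of these coordinates, or $t$ is constant
on the cell.

In the second case we put the constant value into $E_m(c)$, so that
$\eta(t)=0$ on the cell. In the first case we apply Lemma 3 to the density and
to the functions $r_l$, $\theta_l$, ${\rm Re}(1-F_f)$ and ${\rm Im}\,F_f$, and
we put $E_\omega$ into $E_m(c)$. All these values are bounded by
$\pi\sum_lc_l$.

We claim that in each chart
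\begin{equation}\label{Amp}
|\del_t^k\cA|\le C_k\Lambda^{C_0}\delta^{-k}\,.
\end{equation}
Regularity gives $|\del_t^kF_f|\le C_k|1-F_f|\delta^{-k}$ for $k\ge1$. By the
chain rule, $|\del_t^kR_f(F_f)|$ is at most
$C_k\delta^{-k}\sum_{i\le k}|(1-F_f)^iR_f^{(i)}(F_f)|$, which is bounded by
Lemma 1(c). Also, $n\cdot r$ is non-negative and regular, uniformly in $n$, so
that
$$
|\del_t^ke^{-n\cdot r}|\le C_k\delta^{-k}\sum_{i\le k}(n\cdot r)^i
e^{-n\cdot r}\le C'_k\delta^{-k}\,.
$$
This proves (\ref{Amp}).

The phase is $S=\lambda t+(n-\lambda c)\cdot\theta$. On the support of $\eta$
we have $\delta\ge\varepsilon$, and hence
$|\del_t^k\theta_l|\le C_k\pi\varepsilon^{-k}$. If $\kappa$ is small enough,
the assumption on $n$ gives
$$
\del_tS\ge\lambda/2\,,\qquad |\del_t^{k+1}S|\le C_k\lambda\varepsilon^{-k}\,,
\qquad |\del_t^k(1/\del_tS)|\le C_k\lambda^{-1}\varepsilon^{-k}\,.
$$
At fixed $u$, integrate by parts $k$ times over $I$, using
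$e^{iS}=(i\del_tS)^{-1}\del_te^{iS}$. There are no boundary terms, since $\eta$
vanishes near the ends of $I$. The density and $J$ are regular. The new
integrand is therefore at most $C_k\Lambda^{C_0}(\lambda\varepsilon)^{-k}$
times their product. By Lemma 3(a), the integrals of this product over all the
charts add up to at most $\nu(X)$. This gives (\ref{Nonstat}).
\textit{End of proof}.

\section{\label{AppGauss}The Gaussian sum}

To prove (\ref{Gauss}), note first that $\dist(\varphi,2\pi\ZZ^L)$ is bounded,
so that terms of order $\lambda^Ce^{-\lambda/C}$ are allowed. Fix a small
$r_0>0$.

Let $|r|\ge r_0$. For each $n\in\NN_0^L$, either $n_l\ge\lambda c_l/2$ for all
$l$, and then $n\cdot r\ge\lambda/C$, or else $|n-\lambda c|\ge\lambda/C$. In
both cases $\Omega e^{-n\cdot r}\le e^{-\lambda/C}\Omega^{1/2}$, which gives
the bound.

Let $|r|<r_0$. Completing the square gives
$$
\Omega(n)e^{-n\cdot r}=e^{-\lambda(c\cdot r-r\cdot\alpha^{-1}r/2)}\,
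\Omega(n+\lambda\alpha^{-1}r)\,.
$$
For small $r_0$ the prefactor is at most one, because $r_l\ge0$. Also, each
component of the new center is at least $\lambda c_l/2$. We may thus extend the
sum to $\ZZ^L$ with an exponentially small error. Poisson summation turns it
into a sum over $\varphi'\in\varphi+2\pi\ZZ^L$ of terms bounded by
$C\lambda^C(1+|\varphi'|)^Ce^{-\lambda\varphi'\cdot\alpha^{-1}\varphi'/2}$, and
(\ref{Gauss}) follows.

\section{\label{AppThm}Proof of Theorem 2}

The upper bound follows from (\ref{Mom}). Countably many boxes cover all
backgrounds, so it is enough to prove the lower bound for almost every $c$ in
the interior of $B$. We omit the pieces $X_m$ of measure zero.

\medskip

\textit{Decomposition into waves.} Put $b=n/\lambda\in B$. List the points of
$E_m(b)$ as $s_{ma}(b)$, $a=1,\dots,N_*$, in increasing order and repeating the
last one if necessary. These functions belong to one subanalytic family. Put
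$$
\rho_a=\rho\big(\lambda^{9/10}(b\cdot\theta-s_{ma})\big)\,,\qquad
1=\prod_a(1-\rho_a)+\sum_a\rho_a\prod_{a'<a}(1-\rho_{a'})\,,
$$
and insert this partition into $I_m$. The first term is negligible by Lemma 2,
applied with $b$ in place of $c$ and $\varepsilon=\lambda^{-9/10}$. In the
window, (\ref{Trunc}) becomes
\begin{equation}\label{WKB}
w(n)=p(n)\sum_{m_0\le M\ell}\sum_a e^{i\lambda s_{ma}(b)}\,\cB_{ma}(b)
+O(\lambda^{-K-L-2})\,,
\end{equation}
where
$$
\cB_{ma}(b)=\int_{X_m}d\nu\;e^{-\lambda b\cdot r}\prod_fR_f(F_f)\;
e^{i\lambda(b\cdot\theta-s_{ma})}\,\rho_a\prod_{a'<a}(1-\rho_{a'})
$$
is defined for all real $b\in B$.

\medskip

\textit{The amplitudes vary slowly.} Fix $l$, and use subanalytic coordinates
$x$ on the top-dimensional cells of $X_m$. Apply Lemma 3 again, now with
$t=b_l$ and with the other components of $b$ among the parameters. The
functions are the density of $\nu$, $b\cdot r$, ${\rm Re}(1-F_f)$,
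${\rm Im}\,F_f$, and all the $s_{ma}$ and $b\cdot\theta-s_{ma}$. None of them
depends on $\lambda$ or $\Lambda$. Let $\Xi_m$ be the set of $b\in B$ such
that, for some $l$, the number $b_l$ lies in one of the resulting finite sets.
The sets $\Xi_m$ belong to one subanalytic family and have dimension less than
$L$.

Put $\delta=\dist(b,\Xi_m)$. In the new charts (\ref{Amp}) holds, with the same
proof. The argument of $\rho_a$ is regular, and it is bounded on the support of
$\rho$, so that $|\del_t^k\rho_a|\le C_k\delta^{-k}$. On the support of
$\rho_a$, the phase $\lambda(b\cdot\theta-s_{ma})$ is regular and has modulus
at most $2\lambda^{1/10}$. We may differentiate under the $u$-integral, since
(\ref{Reg}) makes the weights at nearby values of $t$ comparable. The result is
\begin{equation}\label{Slow}
|\del_{b_l}^ks_{ma}|\le C_k\delta^{-k}\,,\qquad
|\del_{b_l}^k\cB_{ma}|\le C_k\Lambda^{C_0}(\lambda^{1/10}/\delta)^k\,.
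\end{equation}

\textit{The exceptional backgrounds.} In a subanalytic family of subsets of $B$
of dimension less than $L$, the $\delta$-neighborhoods have volume at most
$C\delta$ for $\delta\le1$, uniformly in the family \cite{YC}. There are
$O((1+m_0)^{q-1})$ pieces with a given $m_0$. Hence the backgrounds which
violate
$$
\dist(c,\Xi_m)\ge\delta_0\,(1+m_0)^{-q-1}
$$
for some $m$ form a set of measure $O(\delta_0)$. Almost every $c$ therefore
satisfies all these inequalities for some $\delta_0>0$. Fix such a $c$, and let
the constants depend on it. For large $\lambda$ we then have
$\delta\ge\ell^{-q-1}/C$ throughout the window, for all $m_0\le M\ell$.

\medskip

\textit{Conditional variances.} Fix values $n'$ in the window for the
components other than $n_l$, and define
$\Phi(\tau;n')=\sum_{n_l}\Omega we^{i\tau n_l}$. Up to a negligible error we
may insert the factor $\rho(2(n_l-\lambda c_l)/\ell\sqrt\lambda)$, which
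restricts the sum to the window. Let $\varphi_{ma}$ be the value of
$\del_{b_l}s_{ma}$ at the point of this line where $b_l=c_l$. By (\ref{WKB}),
$$
\Phi(\tau;n')=\sum_{m,a}\sum_{n_l}e^{i(\tau+\varphi_{ma})n_l}\,\psi_{ma}(n_l)
+O(\lambda^{-K-L-1})\,.
$$
Here $\psi_{ma}$ is the product of the inserted factor, of
$p\,\Omega\,\cB_{ma}$ and of $e^{i(\lambda s_{ma}-\varphi_{ma}n_l)}$. By
(\ref{Slow}), the first $n_l$-derivative of the last phase is
$O(\ell^{2q+3}/\sqrt\lambda)$. For $k\ge2$ its $k$-th derivative is
$O(\lambda^{1-k}\ell^{(q+1)k})$. The $k$-th derivative of $\Omega$ is
$O(\lambda^{-k/2})$, and the remaining factors vary more slowly. Thus
$$
|\psi_{ma}^{(k)}|\le C_k\lambda^C\big(\ell^{2q+3}/\sqrt\lambda\big)^k\,,
$$
with $C$ independent of $k$.

There are $O(\ell^q)$ pairs $(m,a)$. We can therefore choose
$0\le\tau\le C\ell^q\lambda^{-1/2+\beta/3}$ so that every $\tau+\varphi_{ma}$
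is at distance at least $\lambda^{-1/2+\beta/3}$ from $2\pi\ZZ$. Each summation
by parts in $n_l$ then gains a factor $O(\ell^{2q+3}\lambda^{-\beta/3})$, and
so $\Phi(\tau;n')=O(\lambda^{-K-L-1})$. If $\Phi(0;n')\ge\lambda^{-K-L}$, then
(\ref{Char}), applied to the conditional distribution, gives
$$
\Var(n_l\,|\,n')\ge\lambda^{1-2\beta/3}/(C\ell^{2q})\,.
$$

The window contains $o(\lambda^L)$ values of $n'$. Those with
$\Phi(0;n')<\lambda^{-K-L}$, together with those outside the window, thus have
total probability $o(1)$. For a unit vector $y\in\RR^L$, choose $l$ with
$y_l^2\ge1/L$. The law of total variance gives
$$
\lambda^2\,y\cdot Gy=\Var(y\cdot n)\ge y_l^2\,\av{\Var(n_l\,|\,n')}
\ge\lambda^{1-2\beta/3}/(C\ell^{2q})\,.
$$
Hence $y\cdot Gy\ge j_0^{-1-\beta}$ for large $j_0$. \textit{End of proof}.

\section{\label{AppNorm}Triangulations which satisfy the condition on the norm}

This is the only place where the vertex asymptotics is used. For the coherent
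boundary data of a nondegenerate Euclidean 4-simplex, with spins scaled by
$\lambda$, the Lorentzian vertex amplitude is, up to a phase,
\begin{equation}\label{Vertex}
W=\lambda^{-12}\big[N_+e^{iS_R}+N_-e^{-iS_R}+o(1)\big]\,,\qquad
S_R=\sum_lj_l\Theta_l\,,
\end{equation}
where $\Theta_l$ are the exterior dihedral angles \cite{Barrett}. The Hessians
are nondegenerate \cite{KS}, and the constants $N_\pm$ are finite and nonzero.

A \emph{doubling} of a triangulation glues it to its mirror image along a
nonempty proper subset of its boundary tetrahedra. The mirror faces carry the
reversed orientation.

\medskip

\textbf{Proposition 1.} \textit{Let $\sigma$ be obtained from one 4-simplex by
finitely many doublings, let $c=(1,\dots,1)$ and let $K_0>1$. There are $C$ and
$K$ such that (\ref{Adm}) holds whenever $j_0\ge C$ and
$Cj_0\le\Lambda\le j_0^{K_0}$.}

\medskip

\textit{Proof}. Write
$Z(j;h)=\prod_ld(j_l)\Tr[\bigotimes_l\cD^{j_l}(h_l)\,O]$, which defines a
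tensor $O$ with one index for each end of each link. Then
$w=\|O\|^2\prod_ld(j_l)^2/(2j_l+1)$, with the Hilbert-Schmidt norm. We have
$\Omega\ge1/C$ when $n-\lambda c$ is bounded. So it suffices to find
$j=j_0+O(1)$ such that $\|O\|\ge j^{-C}$ when all the boundary spins equal $j$.

For one simplex, $W$ is a matrix element of $O$ between unit vectors, so that
$\|O\|\ge|W|$. For the regular simplex $S_R=10j\Theta$, where
$\cos\Theta=-1/4$. Since $\Theta/\pi$ is irrational, $\sin10\Theta\ne0$. The
bracket in (\ref{Vertex}) is therefore bounded away from zero for at least one
of any two consecutive large integers $j$.

For a doubling, regard $O$ as a matrix whose columns carry the indices at the
glued tetrahedra and whose rows carry the other indices. Links with both ends
at glued tetrahedra become interior faces, with spins $k$. Since
$T_j(g^{-1})=T_j(g)^\dagger$, the tensor of the double at mirror-symmetric
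boundary spins is
$$
O_{\rm double}=\sum_k\prod_fd(k_f)\chi(k_f/\Lambda)\;O(k)O(k)^\dagger\,.
$$
All the terms are positive semidefinite, so the norm of the sum is at least
that of the term with all $k_f=j$. In this term $\chi(j/\Lambda)\ge1/2$, and
$\|OO^\dagger\|\ge\|O\|^2/\sqrt D$, where the number of rows $D$ is polynomial
in $j$. The lower bound by a power of $j$ thus survives each doubling.
\textit{End of proof}.

\medskip

For example, reflecting a 4-simplex in the four coordinate hyperplanes gives
the cross-polytope with a central vertex, which has $16$ simplices and $24$
interior triangles. Further doublings give arbitrarily large triangulations.

For one simplex, suppose that (\ref{Vertex}) is taken in the locally uniform
form in which it is used in \cite{MV}. Then (\ref{Adm}) holds for all $c$ near
$(1,\dots,1)$, which provides an open set of backgrounds for Theorems 2 and
3(b). Indeed, by the Schl\"afli identity, raising one spin by one changes $S_R$
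by $\Theta_l+o(1)$. Since $\sin\Theta_l\ne0$, the bracket in (\ref{Vertex})
cannot be small at both points.

\end{document}
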